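\documentclass[pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\RE}{\mathrm{Re}}
\newcommand{\IM}{\mathrm{Im}}
\newcommand{\sech}{\mathrm{sech}}

\begin{document}

\title{Non-Perturbative Generalized Uncertainty Principle in Optics\\ at Any Dispersion Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How narrow a beam, or how short a pulse, can remain while it propagates is a basic question of optical design. It has been addressed by means of the {\it generalized uncertainty principle} (G-UP) of quantum gravity, but the optical G-UP was obtained from a first order expansion that fails at the minimal length it predicts. Here we derive a G-UP with no expansion and no wave-number cutoff. It holds at any dispersion order, for stationary and non-stationary fields, in any lossless linear or nonlinear medium with a bounded index change. The mean width of a confined beam must grow linearly with a large spread of the generalized momentum, and for fields with two polarizations we find the exact slope. For the dispersion laws of nonparaxial optics we obtain an explicit minimal length, which is attained up to a factor depending only on the dispersion order. A corresponding bound holds for the full Helmholtz equation. For the nonlocal fourth order model we prove that high-power ground states are asymptotically the most localized untilted self-trapped beams. Their width decreases as the inverse fifth root of the power and does not saturate.
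\end{abstract}
\maketitle

\section{Introduction}
A fiber link or a nonlinear waveguide has to keep light localized over a distance. Fourier optics relates size and bandwidth in a single plane, through the Heisenberg uncertainty principle (H-UP). It does not say how small the size can stay when higher order dispersion and nonlinearity act together.

Quantum gravity suggests what form the answer may take. In the model of Kempf, Mangano and Mann \cite{KMM} one postulates a G-UP
\begin{equation}
\Delta x\,\Delta K\ge\tfrac12\left(1+\beta\,\Delta K^2\right).
\label{kmm}
\end{equation}
It has a Heisenberg branch $\Delta x\simeq1/(2\Delta K)$, a rising branch $\Delta x\simeq\beta\Delta K/2$, and a minimal length in between.

Conti \cite{Conti} linked this model to nonparaxial optics. Braidotti, Musslimani and Conti \cite{BMC} then derived Eq.~(\ref{kmm}), with $\beta=3\eps/8$, from the Schr\"odinger equation with a fourth order term of strength $\eps$. They inferred a minimal length $\sqrt{3\eps/8}$ and gave numerical indications that solitons saturate at a maximal localization. Their derivation is of first order in $\eps\Delta K^2$. As they point out, it loses validity at the minimal length. They also leave open the shortest pulse that a fiber can carry at an arbitrary dispersion order.

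Higher orders of the same expansion cannot close this gap. A minimal length that holds for all states requires a cutoff in wave number, and in that case the optimal relations are known \cite{DGS,Abd,BPW}. The value $\lambda/4$ found in \cite{Conti} arises in this way, by discarding evanescent waves. The higher order Schr\"odinger equation has no cutoff, and it accepts an arbitrarily narrow input.

Other known limits concern special situations. Minimal widths have been found for solitons of particular nonlinearities \cite{Granot,Gisin}, and a trade-off between size and loss for stationary modes \cite{Arbabi}. The width in a linear fiber is known for any dispersion law \cite{AL,Capmany}. For bounded time-dependent potentials, unique continuation restricts the decay of the tails of a confined solution \cite{EKPV}.

In this paper we show that both branches of the G-UP follow from the dynamics, once uncertainties are averaged along the propagation. The rising branch appears because a bounded index change needs a finite distance to turn back a steep wave. Our tool is the virial identity of the moment method \cite{VPT}, used as a positive commutator estimate in the spirit of \cite{Kato}. We are not aware of an earlier derivation of the resulting relations or of their optimality.

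Section II introduces the model. In Sec.~III we derive the G-UP, Eq.~(\ref{gup}), the minimal length, Eq.~(\ref{ell}), and their Helmholtz counterparts. In Sec.~IV we construct exact solutions that approach these bounds. Section V treats the nonlocal model of \cite{BMC}, and Sec.~VI contains the conclusions.

\section{Higher order Schr\"odinger equation}
\subsection{Beams and pulses}
We consider, for $0\le z\le L$, the normalized equation
\begin{equation}
i\partial_z\psi=\omega(\hat k)\psi-V(x,z)\psi,\qquad 0\le V\le V_0,
\label{model}
\end{equation}
where $\hat k=-i\partial_x$, and $x$ is the transverse coordinate or the retarded time. The dispersion $\omega$ is a real polynomial of degree $d\ge2$. The field has $N$ components and $\|\psi\|=1$, with $\|\cdot\|$ the $L^2$ norm in $x$. The case $N=2$ describes two polarizations.

The index change $V$ is a measurable Hermitian $N\times N$ matrix with eigenvalues in $[0,V_0]$. It may depend on $\psi$ in any local, nonlocal or delayed way, since we only use its values along the solution at hand. We assume that $(1+|x|)\partial_x^j\psi$ is continuous in $z$ with values in $L^2$ for $0\le j\le d$.

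We call the dispersion {\it regular} if
\begin{equation}
\omega(k)=\tfrac12k^2+\sum_{m=2}^{d/2}c_mk^{2m},\qquad c_m\ge0.
\label{regular}
\end{equation}
This class contains every truncation of the nonparaxial series $(1-\sqrt{1-\eps k^2})/\eps$. In particular it contains the model of \cite{BMC},
\begin{equation}
\omega(k)=\tfrac12k^2+\tfrac{\eps}{8}k^4 .
\label{quartic}
\end{equation}

\subsection{Uncertainties along the propagation}
As generalized momentum we take the ray slope, or group delay,
\begin{equation}
\hat K=\omega'(\hat k),\qquad [\hat x,\hat K]=i\omega''(\hat k),
\end{equation}
which satisfies $d\langle x\rangle/dz=\langle K\rangle$. Position--velocity uncertainty relations for general dispersion were studied in \cite{AW}.

Let $\delta x(z)$ and $\delta a(z)$ be the standard deviations of $\hat x$ and of a function $a(\hat k)$ in the plane $z$. We use the two normalized windows
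\begin{equation}
\chi=\frac2L\sin^2\frac{\pi z}{L},\qquad \chi_c=\frac2L\cos^2\frac{\pi z}{L},
\end{equation}
write $\overline f=\int_0^L\chi f\,dz$, and define
\begin{equation}
\Delta a^2=\overline{\delta a^2},\quad
\Delta x^2=\max\Big\{\overline{\delta x^2},\int_0^L\!\chi_c\,\delta x^2dz\Big\}.
\label{defs}
\end{equation}
Thus $\Delta x$ is a mean width, and $\Delta x\le\max_z\delta x$. For periodic moments and $L\to\infty$, Eq.~(\ref{defs}) gives the plain averages. We say that a beam has {\it constant moments} if its spatial and spectral intensities do not depend on $z$. For such a beam $\langle K\rangle=0$, and we take $L=\infty$.

\section{Optical G-UP without expansions}
\subsection{The uncertainty relation}
Let $a$ be a real polynomial of degree less than $d$, and consider the correlation
\begin{equation}
\mathcal C(z)=\RE\big\langle(\hat x-\langle x\rangle)\psi\big|(a(\hat k)-\langle a\rangle)\psi\big\rangle ,
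\end{equation}
which obeys $|\mathcal C|\le\delta x\,\delta a$. Fix a plane $z_0$, put $\hat X=\hat x-\langle x\rangle_{z_0}$ and $\hat a=a(\hat k)-\langle a\rangle_{z_0}$, and let
\begin{equation}
\hat A=\tfrac12(\hat X\hat a+\hat a\hat X)=\hat X\hat a-\tfrac i2a'(\hat k).
\label{A}
\end{equation}
Since $\langle A\rangle_z-\mathcal C(z)=O((z-z_0)^2)$, at almost every $z_0$ we have $\mathcal C'=2\RE\langle\partial_z\psi|\hat A\psi\rangle$.

We insert Eq.~(\ref{model}). In Fourier space $\hat x=i\partial_k$, and the dispersive term gives
\begin{equation}
-\int\omega\,\partial_k\big[(a-\langle a\rangle)|\tilde\psi|^2\big]dk=\Cov(a,\omega'),
\end{equation}
the covariance with respect to $|\tilde\psi|^2$. Because $\langle A\rangle$ is real, we may replace $V$ by $W=V-V_0/2$ in the other term. Hence
\begin{equation}
\mathcal C'=\Cov(a,\omega')+2\RE\langle iW\psi|\hat A\psi\rangle .
\label{virial}
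\end{equation}
The matrix $W$ has norm at most $V_0/2$, and it commutes with $\hat X$. Therefore
\[
|\langle W\psi|\hat X\hat a\psi\rangle|=|\langle W\hat X\psi|\hat a\psi\rangle|\le\tfrac12V_0\,\delta x\,\delta a ,
\]
and Eqs.~(\ref{A}) and (\ref{virial}) give
\begin{equation}
\Cov(a,\omega')\le\mathcal C'+V_0\,\delta x\,\delta a+\tfrac12V_0\|a'(\hat k)\psi\| .
\end{equation}
No derivative of $V$ appears here.

We now average with the window $\chi$. It vanishes at both ends and satisfies $\chi'^2=(2\pi/L)^2\chi\chi_c$. Integration by parts and the Schwarz inequality give
\begin{equation}
\overline{\mathcal C'}\le\int_0^L|\chi'|\,\delta x\,\delta a\,dz\le\frac{2\pi}{L}\Delta x\,\Delta a .
\end{equation}
With $\Omega=V_0+2\pi/L$ we arrive at
\begin{equation}
\overline{\Cov(a,\omega')}\le\Omega\,\Delta x\,\Delta a+\tfrac12V_0\,\overline{\|a'(\hat k)\psi\|}.
\label{master}
\end{equation}

Take $a=\omega'$, so that the left side is $\Delta K^2$, and use $V_0\le\Omega$ in the last term. We combine the result with the average of the Robertson inequality $\delta x\,\delta K\ge\frac12|\langle\omega''\rangle|$. We find that {\it every solution of Eq.~(\ref{model}) satisfies}
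\begin{equation}
\begin{gathered}
\Delta x\,\Delta K\ge\tfrac12\max\Big\{\overline{|\langle\omega''\rangle|},\ \beta\Delta K^2-\overline{\|\omega''\psi\|}\Big\},\\
\beta=\frac{2}{V_0+2\pi/L}.
\end{gathered}
\label{gup}
\end{equation}
This is our G-UP. It holds for every real polynomial $\omega$, including odd orders and coefficients of mixed sign.

For Eq.~(\ref{quartic}) the first entry is $1+\frac32\eps\overline{\langle k^2\rangle}$. This is the exact form, for our $\hat K$, of the commutator argument of \cite{BMC}. It contains $k^2$ and not $K^2$, and by itself it gives no minimal length. The rising branch comes from the second entry.

To see this, suppose that $\langle K\rangle=0$ in every plane, as is assumed in \cite{BMC}. We have $|\omega''|\le C(1+|\omega'|)^{\nu}$ with $\nu=(d-2)/(d-1)<1$. Jensen's inequality gives $\overline{\|\omega''\psi\|}\le C(1+\Delta K)^\nu$, and so
\begin{equation}
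\Delta x\ge\tfrac12\beta\,\Delta K-O\big(\Delta K^{-1/(d-1)}\big)
\label{rising}
\end{equation}
as $\Delta K\to\infty$.

\subsection{The minimal length}
From now on the dispersion is regular. Let $k_1$ and $k_2$ be independent variables with density $|\tilde\psi|^2$, let $Y=k_1-k_2$, and denote expectations by $\mathsf E$. The integral of $y^{2m-2}$ over an interval of length $|Y|$ is smallest when the interval is centered at zero. Hence
\[
Y\,(k_1^{2m-1}-k_2^{2m-1})\ge2^{2-2m}Y^{2m}.
\]
Moreover $\mathsf EY^2=2\delta k^2$ and
\[
\mathsf EY^4=2\big\langle(k-\langle k\rangle)^4\big\rangle+6\delta k^4\ge8\delta k^4 .
\]
Jensen's inequality with the weight $Y^2/\mathsf EY^2$ gives
\[
\mathsf EY^{2m}\ge\mathsf EY^2\,(\mathsf EY^4/\mathsf EY^2)^{m-1}\ge2^{2m-1}\delta k^{2m}.
\]
It follows that
\[
\Cov(k,k^{2m-1})=\tfrac12\mathsf E\big[Y(k_1^{2m-1}-k_2^{2m-1})\big]\ge\delta k^{2m}.
\]
We sum over $m$ and average over $z$, using $\overline{\delta k^{2m}}\ge\Delta k^{2m}$:
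\begin{equation}
\overline{\Cov(k,\omega')}\ge\Delta k\;\omega'(\Delta k).
\label{cov}
\end{equation}

Now take $a=k$ in Eq.~(\ref{master}), and bound its last term by the H-UP, $\frac12\le\Delta x\Delta k$. This gives $\omega'(\Delta k)\le(\Omega+V_0)\Delta x$. The function $\omega'$ is increasing and $\Delta k\ge p\equiv1/(2\Delta x)$, so $p\,\omega'(p)\le(\Omega+V_0)/2$. Thus {\it every solution satisfies}
\begin{equation}
\Delta x\ge\ell\equiv\frac1{2q},\qquad q\,\omega'(q)=\Theta\equiv V_0+\frac\pi L ,
\label{ell}
\end{equation}
where $q$ is the unique positive root. For the quartic model (\ref{quartic}),
\begin{equation}
\ell^2=\frac{1+\sqrt{1+2\eps\Theta}}{8\Theta}.
\label{ell4}
\end{equation}
This equals the value $3\eps/8$ of \cite{BMC} at $\eps\Theta=8/9$. In the spatial case $\eps V_0$ is the relative index change. For a weak index change and a sample many wavelengths long, $\eps\Theta\ll1$, and $\ell$ is much larger than $\sqrt{3\eps/8}$.

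We can also recover the shape of Eq.~(\ref{kmm}) for all $\Delta K$. Let $\langle K\rangle=0$ in every plane. The function $\omega'(k)/k$ increases with $|k|$, so
\[
\omega''(k)\le(d-1)\frac{\omega'(k)}k\le(d-1)\frac{\omega'(\Delta k)+|\omega'(k)|}{\Delta k}.
\]
By Eq.~(\ref{cov}) and the Schwarz inequality, $\omega'(\Delta k)\le\Delta K$. Together with the H-UP this gives $\overline{\|\omega''\psi\|}\le4(d-1)\Delta x\Delta K$. The second entry of Eq.~(\ref{gup}) then yields $(2d-1)\Delta x\Delta K\ge\beta\Delta K^2/2$, and the first yields $\Delta x\Delta K\ge\frac12$. Their sum is
\begin{equation}
\Delta x\,\Delta K\ge\frac1{4d}\left(1+\beta\,\Delta K^2\right).
\label{kmmform}
\end{equation}

\subsection{The full Helmholtz equation}
The argument does not depend on a forward projection. Consider
\begin{equation}
\partial_z^2\mathcal E+\partial_x^2\mathcal E+k_0^2n^2(x,z)\,\mathcal E=0,
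\end{equation}
where the real index may depend on the field. Let $\mathrm{NA}^2=n_{\max}^2-n_{\min}^2$. Backward and evanescent waves are included.

We consider a beam confined for $z\ge0$. By this we mean that $\mathcal E$ and its derivatives up to second order, multiplied by $1+|x|$, are continuous and bounded in $L^2$, and that $I_L=\int_0^L\|\mathcal E\|^2dz\to\infty$. We define $\Delta x^2$ and $\Delta k^2$ as the limits of $I_L^{-1}\int_0^L\|x\mathcal E\|^2dz$ and $I_L^{-1}\int_0^L\|\partial_x\mathcal E\|^2dz$, along any sequence $L\to\infty$ on which both converge.

The operator $M=x\partial_x+\frac12$ is antisymmetric, and $-\RE\langle\partial_x^2\mathcal E|M\mathcal E\rangle=\|\partial_x\mathcal E\|^2$. With $w=n^2-(n^2_{\max}+n^2_{\min})/2$ we obtain
\begin{equation}
\frac d{dz}\RE\langle\partial_z\mathcal E|M\mathcal E\rangle=\|\partial_x\mathcal E\|^2-k_0^2\RE\langle w\mathcal E|M\mathcal E\rangle .
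\end{equation}
The last term is at most $\frac12k_0^2\mathrm{NA}^2(\|x\mathcal E\|\|\partial_x\mathcal E\|+\frac12\|\mathcal E\|^2)$ in modulus. The integral of the left side is bounded, so it disappears after division by $I_L$. Therefore
\begin{equation}
\Delta x\,\Delta k\ge\max\Big\{\frac12,\ \frac{2\Delta k^2}{k_0^2\mathrm{NA}^2}-\frac12\Big\}.
\end{equation}
These two bounds give $\Delta k\le k_0^2\mathrm{NA}^2\Delta x$. Using the H-UP once more,
\begin{equation}
\Delta x\ge\frac{1}{\sqrt2\,k_0\mathrm{NA}}\simeq0.11\,\frac{\lambda}{\mathrm{NA}} .
\label{helm}
\end{equation}
The exact Kerr soliton $\sech(\kappa x)$ has $k_0^2\mathrm{NA}^2=2\kappa^2$ and width $\pi/(\sqrt{12}\kappa)$. It exceeds this bound by the factor $\pi/\sqrt3$.

\section{Maximally localized states}
To test the bounds we choose a field and then find a medium that supports it, following the idea of von Neumann and Wigner \cite{vNW}. For a smooth $\psi$ let
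\begin{equation}
F=\omega(\hat k)\psi-i\partial_z\psi ,
\end{equation}
and suppose that at every point
\begin{equation}
\IM(\psi^\dagger F)=0,\qquad |F|\le\tfrac12V_0|\psi| .
\label{real}
\end{equation}
Where $\psi\neq0$, write $e=\psi/|\psi|$ and $F/|\psi|=\alpha e+f$, with $\alpha$ real and $e^\dagger f=0$. The Hermitian matrix
\begin{equation}
W=\alpha(2ee^\dagger-1)+fe^\dagger+ef^\dagger
\end{equation}
satisfies $W\psi=F$ and has norm $|F|/|\psi|$. Where $\psi=0$, put $W=0$. Then $e^{iV_0z/2}\psi/\|\psi\|$ solves Eq.~(\ref{model}) with $V=W+V_0/2$.

If $\psi=u(x)$ is scalar, positive, even and strictly decreasing in $|x|$, then $V$ is a function of the intensity. In that case the solution is a soliton of a local nonlinear response with values in $[0,V_0]$.

\subsection{States at the minimal length}
Let $u=\sech(\kappa x)$. Then $\hat k^{2m}u=\kappa^{2m}p_m(u^2)u$ with polynomials $p_m$. Hence $|\omega(\hat k)u|\le C_d\,\omega(\kappa)u$, where $C_d\ge1$ depends only on $d$.

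If $V_0\ge\pi/L$, choose $\kappa^2=q^2/(2C_d)$. Then
\[
C_d\,\omega(\kappa)\le\tfrac12\omega(q)\le\tfrac14q\,\omega'(q)\le\tfrac12V_0 .
\]
So Eq.~(\ref{real}) holds, and we have a soliton with $\Delta x=\pi\sqrt{2C_d/3}\;\ell$.

If $V_0<\pi/L$, take $V=0$ and $\kappa=q$, and place the waist $u$ at $z=L/2$. Free propagation gives
\[
\delta x^2=\frac{\pi^2}{12q^2}+(z-L/2)^2\delta K^2 .
\]
Here $\delta K\le C_d'\,\omega'(q)$ by scaling, and $L\omega'(q)\le2\pi/q$. Again $\Delta x$ is at most $\ell$ times a constant depending only on $d$.

We conclude that {\it $\ell$ is the shortest mean pulse width over a length $L$, up to a factor that depends only on the dispersion order}. This holds uniformly in $V_0$, $L$ and the coefficients $c_m$.

For the quartic model and $L=\infty$ the factor is small. With $t=u^2$,
\[
\frac{\omega(\hat k)u}{u}=\frac{\kappa^2}{2}(2t-1)+\frac{\eps\kappa^4}{8}(1-20t+24t^2).
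\]
On $0\le t\le1$ this varies by at most $\kappa^2+\frac{49}{48}\eps\kappa^4$. For $\kappa^2=2q^2/3$ the variation is less than $q^2+\eps q^4/2=V_0$, so adding a constant gives an admissible $V$. The infimum of $\Delta x$ therefore lies between $\ell$ and $\pi\ell/\sqrt2\simeq2.22\,\ell$, for all $\eps$ and $V_0$.

\subsection{The Heisenberg branch}
Take $u=R(x/\Lambda)$ with $R(y)=\exp(-T\sqrt{T^2+y^2})$. For fixed $T$ all the ratios $R^{(j)}/R$ are bounded. Hence $\omega(\hat k)u/u=O(\Lambda^{-2})$, and Eq.~(\ref{real}) holds for large $\Lambda$. As $\Lambda\to\infty$,
\[
\Delta K\to0,\qquad\Delta x\Delta K\to\|yR\|\,\|R'\|/\|R\|^2 .
\]
As $T\to\infty$, $e^{T^2}R$ tends to a Gaussian, and the last ratio tends to $\frac12$ by dominated convergence. So the Heisenberg branch is approached by solitons.

\subsection{The exact slope of the rising branch}
We now show that the coefficient in Eq.~(\ref{rising}) is optimal for $N=2$ and $L=\infty$. One polarization carries a broad background. The medium converts a small part of it into a steep wave of the other polarization, and then converts it back. Fix $0<\eta<1$.

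We start from near-extremals of Hardy's inequality $\|b\|\le2\|yb'\|$ \cite{HLP}. Let $b(y)=|y|^{-1/2}h(T^{-1}\ln|y|)$, with $h\ne0$ real, smooth and compactly supported. Then
\[
\frac{\|yb'\|^2}{\|b\|^2}=\frac14+\frac{\|h'\|^2}{T^2\|h\|^2}.
\]
Let $R=(b'^2+\tau^2R_0^2)^{1/2}$, where $R_0$ is smooth, even and positive, and equals $e^{-|y|}$ for $|y|\ge1$. We take $T$ large and then $\tau$ small, and multiply $b$ and $R$ by a common constant, so that
\begin{equation}
\|R\|=1,\quad|b'|\le R,\quad\|b\|\ge2(1-\eta)\|yR\| .
\label{hardy}
\end{equation}
We define
\[
r=\Lambda^{-1/2}R(x/\Lambda),\quad B=\tfrac12(1-\eta)V_0\,\Lambda^{1/2}b(x/\Lambda),
\]
and consider
\begin{equation}
\psi=\Big(r+is,\ \frac{B\,e^{i\theta}}{\omega'(Q)}\Big),\qquad\theta=Qx-\omega(Q)z .
\label{ansatz}
\end{equation}
The real function $s(x)$ is still to be chosen. We will fix a large $\Lambda$ and then let $Q\to\infty$.

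The second component of $F$ is
\begin{equation}
F_2=e^{i\theta}\,\frac{\omega(Q+\hat k)-\omega(Q)}{\omega'(Q)}B=e^{i\theta}\big[-iB'+O(Q^{-1})\big].
\end{equation}
It is supported in the compact support of $B$. Put $j=\IM(\psi_2^*F_2)$. This function is odd, because $B$ is even and only its odd derivatives contribute to the imaginary part. It tends to zero with all its derivatives as $Q\to\infty$.

The role of $s$ is to cancel $j$. Let $U=\omega(\hat k)r/r$ and $H=\omega(\hat k)-U$. All the ratios $R^{(l)}/R$ are bounded, so $U=-R''/(2\Lambda^2R)+O(\Lambda^{-4})$ uniformly. Since $\omega\ge k^2/2$, in the variable $y=x/\Lambda$ we have
\begin{equation}
H\ge\frac1{2\Lambda^2}\Big(-\partial_y^2+\frac{R''}R\Big)-C\Lambda^{-4}.
\end{equation}
The operator in parentheses has essential spectrum $[1,\infty)$ and annihilates the positive even function $R$. Thus zero is its simple lowest eigenvalue, and on odd functions it is bounded below by a positive constant. For large $\Lambda$ the same is true of $H$, and we can define the real odd function
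\begin{equation}
s=-H^{-1}(j/r).
\end{equation}

Outside a compact set $U$ equals the negative constant $U_\infty=\omega(i/\Lambda)$. Hence
\[
[\omega(\hat k)-U_\infty]s=(U-U_\infty)s-j/r ,
\]
where the right side has compact support and the symbol on the left is positive. It follows that $s$ is a Schwartz function, and that $s\to0$ in the Schwartz topology as $Q\to\infty$.

With this choice $F_1=U\psi_1-ij/r$, so that $\IM(\psi_1^*F_1)=-j$. The first condition in Eq.~(\ref{real}) holds exactly. For the second, note that $|\psi|\ge r$, that $|B'|\le\frac12(1-\eta)V_0r$, and that $r$ has a positive minimum on the support of $B$. Therefore
\[
|F|\le\big[C\Lambda^{-2}+\tfrac12(1-\eta)V_0+o(1)\big]|\psi| .
\]
This is at most $\frac12V_0|\psi|$ if we take $\Lambda$ large and then $Q$ large. So Eq.~(\ref{ansatz}) yields an exact solution with constant moments.

As $Q\to\infty$ we have $\|\psi\|\to1$, $\Delta x\to\Lambda\|yR\|$ and $\|\hat K\psi_2\|\to\|B\|$. By Eq.~(\ref{hardy}), $\|B\|\ge(1-\eta)^2V_0\Lambda\|yR\|$. Hence $\Delta K\ge(1-\eta)^3V_0\Delta x$ for large $Q$. Both $\eta$ and $1/\Lambda$ can be taken as small as we wish. Together with Eq.~(\ref{rising}), this shows that {\it at every regular dispersion there are exact solutions with}
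\begin{equation}
\Delta K\to\infty,\qquad\frac{\Delta x}{\Delta K}\to\frac1{V_0}=\frac\beta2 .
\label{slope}
\end{equation}
For confined two-component beams, the optimal uncertainty relation thus has the same two asymptotes as Eq.~(\ref{kmm}), with $\beta=2/V_0$.

\subsection{Static isotropic media}
A linear branch is also present for $N=1$ and $V$ independent of $z$, where it describes Bragg confinement \cite{Yeh}. Let $\Sigma(t)$ be a smooth staircase with bounded derivatives and with $\Sigma(t)-|t|$ bounded. We take it to be constant within a distance $\frac12$ of each zero of $\cos t$. For $0<\eta\le1$ put
\begin{equation}
\psi=e^{-i\omega(Q)z}e^{-\eta\Sigma(Qx)}\cos Qx .
\end{equation}
Then $F=[\omega(\hat k)-\omega(Q)]\psi$ vanishes on the flat steps. Elsewhere $|\cos Qx|\ge\sin\frac12$, and the Leibniz rule gives $|F|\le C_d''\eta\,\omega(Q)|\psi|$. The ratio $F/\psi$ is real, so Eq.~(\ref{real}) holds for $\eta=V_0/[2C_d''\omega(Q)]$.

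As $Q\to\infty$ we have $\eta\to0$, $\Delta K\sim\omega'(Q)$ and $\Delta x\sim1/(\sqrt2\eta Q)$. Since $\omega(Q)\le Q\omega'(Q)/2$, we obtain $\Delta x\le C_d''\Delta K/V_0$ for large $Q$.

\section{Generalized uncertainty principle and nonlinearity}
We turn to the scalar nonlinear model of \cite{BMC}. It has the dispersion (\ref{quartic}) with $\eps>0$, and
\begin{equation}
V=\gamma\,G*\rho,\qquad G(x)=\frac{e^{-|x|/\sigma}}{2\sigma},\qquad\rho=|\psi|^2 .
\label{nonlocal}
\end{equation}
Here $\gamma$ is the nonlinear coefficient times the power. Since $0\le V\le\gamma/(2\sigma)$, the bounds of Sec.~III apply to all its solutions. A sharper result holds for the width
\begin{equation}
D=\iint|x-x'|\rho(x)\rho(x')\,dx\,dx'\le\sqrt2\,\delta x .
\end{equation}

\subsection{A bound for all self-trapped beams}
Let $S$ be the infimum of the scale-invariant product $\|u''\|^2D^4$ over real normalized $u$. It is positive, because $D\ge1/(4\max\rho)$ and $\max\rho\le\|u'\|\le\|u''\|^{1/2}$.

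The same constant applies to complex fields. Indeed $D=2\int\Pi(1-\Pi)dx$, with $\Pi$ the cumulative distribution of $\rho$, so $D$ is concave in $\rho$. Let the real and imaginary parts of $\psi$ have powers $m_i$ and, after normalization, widths $D_i$. Then
\begin{equation}
\|\psi''\|^2\ge\sum_i\frac{m_iS}{D_i^4}\ge\frac{S}{(\sum_im_iD_i)^4}\ge\frac S{D^4}.
\label{SD}
\end{equation}

We call a solution on $z\ge0$ {\it self-trapped} if $\delta x$ and $\delta k$ stay bounded, and {\it untilted} if the conserved quantity $\langle k\rangle$ is zero. Such a solution need not be stationary. For $a=k$, the last term of Eq.~(\ref{virial}) is
\[
\int(x-\langle x\rangle)\rho\,\partial_xV\,dx=\frac\gamma2\iint(x-x')G'(x-x')\rho\rho'\,dx\,dx' ,
\]
where $\rho'=\rho(x')$. Since $|G'|\le1/(2\sigma^2)$, this is at least $-cD$, with $c=\gamma/(4\sigma^2)$. For an untilted beam $\Cov(k,\omega')\ge\frac\eps2\|\psi''\|^2$. Hence
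\[
\mathcal C'\ge\frac{\eps S}{2D^4}-cD .
\]
We average over $[0,L]$, and use the boundedness of $\mathcal C$ and the convexity of $D^{-4}$. We find that {\it every untilted self-trapped beam satisfies}
\begin{equation}
\liminf_{L\to\infty}\frac1L\int_0^LD\,dz\ge D_*\equiv\Big(\frac{2\eps\sigma^2S}{\gamma}\Big)^{1/5}.
\label{Dstar}
\end{equation}

\subsection{Maximally localized nonlinear modes}
We now let $\gamma\to\infty$ at fixed $\eps$ and $\sigma$, on which the constants may depend. Put $\Phi=G(0)-G\ge0$, so that
\begin{equation}
\frac{|x|}{2\sigma^2}-\frac{x^2}{4\sigma^3}\le\Phi(x)\le\frac{|x|}{2\sigma^2}.
\label{Phi}
\end{equation}
A ground state is a real normalized minimizer $u$ of
\begin{equation}
\mathcal H=\langle\omega\rangle+\frac\gamma2\int\rho\,(\Phi*\rho)\,dx .
\end{equation}
As trial function we take a near-minimizer for $S$, rescaled so that $D=D_*$. We have $\eps S/8=cD_*^5/4$, and $\|u'\|^2=O(D_*^{-2})=o(cD_*)$. Therefore
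\begin{equation}
\inf\mathcal H\le\big[\tfrac54+o(1)\big]cD_* .
\label{upper}
\end{equation}
In particular, the usual energy $\mathcal H-\gamma G(0)/2$ has a negative infimum. Its nonlinear term is quartic, so the infimum is strictly subadditive in the power. Minimizers then exist by the standard concentration--compactness argument \cite{Lions}.

A minimizer solves
\[
[\omega(\hat k)+\gamma\Phi*\rho]u=E_0u,\qquad E_0\le2\mathcal H\le C\gamma D_* .
\]
So $ue^{i\mu z}$ is a soliton with $\mu=\gamma G(0)-E_0\sim\gamma/(2\sigma)$. Its eigenvalue lies below the essential spectrum, and hence $u$ decays exponentially \cite{CT}. It is untilted because $u$ is real.

We next bound its tails. By Eq.~(\ref{upper}) there is a point, which we take as the origin, where $\Phi*\rho\le CD_*$. The function $\Phi$ is increasing and concave in $|x|$, with $\Phi(0)=0$. Thus $\Phi(x)\le\Phi(x-x')+\Phi(x')$, and
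\begin{equation}
\gamma(\Phi*\rho)(x)-E_0\ge\gamma\,[\Phi(x)-C_1D_*]
\end{equation}
for some constant $C_1$. Let $x_*=4\sigma^2(C_1+1)D_*$, which is less than $\sigma$ for large $\gamma$. By Eq.~(\ref{Phi}) the right side is at least $\gamma D_*$ for $|x|\ge x_*$. It is at least $-C_1\gamma D_*$ everywhere.

The double commutator $[\hat x,[\omega(\hat k),\hat x]]=\omega''(\hat k)$ gives the sum rule
\[
\big\langle xu\big|[\omega(\hat k)+\gamma\Phi*\rho-E_0]\,xu\big\rangle=\tfrac12+\tfrac34\eps\|u'\|^2 .
\]
By Eq.~(\ref{upper}), $\|u'\|^2\le\|u''\|=O(D_*^{-2})$. Dropping the positive operator $\omega(\hat k)$, we get
\[
\gamma D_*\int_{|x|>x_*}x^2\rho\,dx\le C_1\gamma D_*x_*^2+CD_*^{-2}.
\]
Since $\gamma D_*^5$ is constant, this proves $\delta x=O(D_*)$.

Finally, put $t=D/D_*$. The lower bound in Eq.~(\ref{Phi}) and Eq.~(\ref{SD}) give
\[
\mathcal H\ge cD_*\Big(\frac1{4t^4}+t\Big)-\frac{c\,\delta x^2}\sigma ,
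\]
and the last term is $o(cD_*)$. The function $1/(4t^4)+t$ has the unique minimum $\frac54$ at $t=1$, and it diverges at $0$ and at $\infty$. Comparison with Eq.~(\ref{upper}) shows that {\it the ground states satisfy}
\begin{equation}
D/D_*\to1,\qquad D/\sqrt2\le\delta x\le CD_* .
\label{gs}
\end{equation}

Equations (\ref{Dstar}) and (\ref{gs}) prove, in a precise form, the proposal of \cite{BMC} that nonlinearity leads to maximal localization. At high power, no untilted self-trapped beam has a mean width $D$ asymptotically smaller than that of the ground state. They also correct that proposal, because the width does not saturate. It decreases as $\mu^{-1/5}$ and eventually falls below $\sqrt{3\eps/8}$. Such a slow decay is hard to tell from a plateau over a finite range of $\mu$.

\section{Conclusions}
We have derived an optical G-UP that holds for the exact solutions of the higher order Schr\"odinger equation, at any dispersion order and for any bounded index change. The deformation parameter is fixed by the medium, $\beta=2/(V_0+2\pi/L)$. For regular dispersion and confined beams both asymptotes are optimal, the rising one for two polarizations. The minimal length determines, within a constant factor, the shortest pulse that a given length of fiber can sustain. A corresponding limit holds for the full Helmholtz equation. In the nonlocal fourth order model, the ground states attain the smallest possible mean width at high power.

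Two constants are not determined here. The first is the exact value of the minimal rms width. For the quartic model with $L=\infty$ we have placed it between $\ell$ and $\pi\ell/\sqrt2$. The second is the slope of the rising branch for a single polarization, which we have shown to be finite and at least $1/V_0$.

Our bounds concern averages along the propagation, and they do not forbid a tight focus in a single plane. The large-$\Delta K$ and high-power limits are statements about Eq.~(\ref{model}). They describe an experiment only within the band where the chosen dispersion law is accurate. Equation (\ref{helm}) is free of this restriction.

\end{document}
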